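\documentclass{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath, amsthm, mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\rmP}{\mathrm{P}}
\newcommand{\Coeff}[1]{\mathop{\mathrm{Coeff}}\nolimits_{\left[#1\right]}}

\title[One-point Hodge integrals and constant Poisson brackets]{One-point Hodge integrals and constancy of the Dubrovin-Zhang bracket in rank one}
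\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blot, Carlet, Makris, and Shadrin proved that a rank-one cohomological field theory with a constant Dubrovin-Zhang bracket is a triple Hodge class subject to the Calabi-Yau condition, as conjectured by Dubrovin, Liu, Yang, and Zhang. We give a short proof, which reads the obstructions to constancy off the one-point Hodge integrals. We also derive the converse directly from the Mari\~no-Vafa formula.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The potential of a semisimple cohomological field theory (CohFT) is governed by a Hamiltonian system of evolutionary PDEs, its Dubrovin-Zhang hierarchy~\cite{DZ,BPS}. In rank one, every CohFT with a flat unit is built from characteristic classes of the Hodge bundle~\cite{Teleman}. The resulting hierarchies were studied by Dubrovin, Liu, Yang, and Zhang, who conjectured that the Poisson bracket has constant coefficients exactly for the triple Hodge classes that satisfy the Calabi-Yau condition~\cite[Example~4.6]{DLYZ}.

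That these classes have a constant bracket follows from the Hodge-FVH correspondence of Liu, Yang, Zhang, and Zhou~\cite{LYZZ}, which relates them to the fractional Volterra hierarchy. That no other class does is the main theorem of Blot, Carlet, Makris, and Shadrin~\cite[Thm.~5.1]{BCMS}. They use the DR/DZ equivalence to write the bracket in terms of sums over leveled stable trees, evaluate some of these sums by Faber's socle formula, and remove the remaining terms by the Hodge-FVH correspondence.

We prove their theorem without these tools, starting from the definition of the bracket. The key observation is that on the jets of a linear function the symbol of the bracket is $zW(z)W(-z)$, where $W$ is the generating series of one-point Hodge integrals. So a constant bracket forces $W(z)W(-z)$ to depend only on $\epsilon z$, where $\epsilon$ is the dispersion parameter. The Calabi-Yau classes have this property by the one-part case of the Mari\~no-Vafa formula~\cite{MV,LLZ,OP}. No other class has it, because Mumford's formula and the classical two- and three-point functions express each linearized obstruction as a Bernoulli number times a sum of positive terms.

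The final step, in which a triangular system is solved by comparison with the Calabi-Yau family, is taken from~\cite{BCMS}. One-point Hodge integrals were used earlier by Buryak~\cite{Buryak} to shorten the identification of the hierarchy for linear Hodge integrals. Our way of collecting the terms of Mumford's formula is that of Liu and Xu~\cite{LX}.

\subsection{Organization of the paper}

Sec.~\ref{sec:Hodge} fixes the parameters of a rank-one CohFT, and Sec.~\ref{sec:conjecture} defines the bracket and states the conjecture. In Sec.~\ref{sec:linear-jets} we evaluate the bracket on linear jets, and in Sec.~\ref{sec:obstructions} we prove the main theorem. Sec.~\ref{sec:converse} is not needed for that proof. It gives a direct argument for the converse, so that both directions of the conjecture are covered.

\section{Hodge classes and their parameters} \label{sec:Hodge}

Write $\Lambda(r)=\sum_i \lambda_i r^i$ for the Chern polynomial of the Hodge bundle on $\oM_{g,n}$, and $\ch_i$ for the components of its Chern character. By~\cite{Teleman}, the rank-one CohFTs with a flat unit of norm one are
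\begin{align} \label{eq:CohFT}
\Cl_{g,n}=\exp\Big(\sum_{h\geq 1}(2h-2)!\,p_{2h-1}\,\ch_{2h-1}\Big),\qquad p_1,p_3,p_5,\ldots\in\CC.
\end{align}
We put $\deg p_k=k$. The product $\prod_i\Lambda(r_i)$ corresponds to $p_k=\sum_i r_i^k$. As in~\cite{BCMS}, a second system of parameters is defined by
\begin{align} \label{eq:e-p}
\sum_{h\geq 1}e_{2h-1}z^{2h-1}=\tanh\sum_{h\geq 1}\frac{p_{2h-1}}{2h-1}z^{2h-1}.
\end{align}

We call the theory \emph{Calabi-Yau} if $\Cl_{g,n}=\Lambda(r_1)\Lambda(r_2)\Lambda(r_3)$ with $r_1r_2+r_1r_3+r_2r_3=0$. The right hand side of~\eqref{eq:e-p} is then $(r_1+r_2+r_3)z+r_1r_2r_3z^3$. Hence the Calabi-Yau theories are exactly those with $e_{2h-1}=0$ for all $h\geq 3$. Since $p_1=e_1$ and $p_3=e_1^3+3e_3$, there is one for each value of $(p_1,p_3)$.

To a Calabi-Yau theory we attach the series
\begin{align} \label{eq:Theta}
\Theta(z)\coloneqq\prod_{i=1}^3\calS\Big(\frac{\sqrt{e_3}}{r_i}\,z\Big)^{-1},\qquad \calS(z)\coloneqq\frac{\sinh(z/2)}{z/2}.
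\end{align}
The elementary symmetric functions of the three numbers $e_3/r_i^2$ are $-2e_1$, $e_1^2$, $e_3$. So the coefficients of $\Theta$ are polynomials in $e_1,e_3$, and $\Theta$ is defined for $e_3=0$ as well.

For computations we use the normalization
\begin{align} \label{eq:normalization}
(r_1,r_2,r_3)=\Big(-1,-\frac1a,\frac1{a+1}\Big),\quad a>0,\qquad u\coloneqq\sqrt{e_3}\,\epsilon=\frac{\epsilon}{\sqrt{a(a+1)}},
\end{align}
and write $[k]\coloneqq e^{ku/2}-e^{-ku/2}$ and $[k]!\coloneqq[1]\cdots[k]$. The scalar multiples of these triples give a Zariski dense subset of the $(e_1,e_3)$-plane.

\section{The Poisson bracket and the constancy conjecture} \label{sec:conjecture}

Consider the potential
\begin{align}
F=\sum_{g\geq 0}\epsilon^{2g}F_g,\qquad F_g=\sum_{n}\frac1{n!}\sum_{k_1,\dots,k_n\geq 0}\int_{\oM_{g,n}}\Cl_{g,n}\prod_{i=1}^n\psi_i^{k_i}t_{k_i}.
\end{align}
Let $x=t_0$, $v=\partial_x^2F_0$, $w=\partial_x^2F$, $v_k=\partial_x^kv$, and $w_k=\partial_x^kw$. The series $v$ satisfies $\partial v/\partial t_k=v^kv_1/k!$ and equals $x$ when $t_1=t_2=\cdots=0$.

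Let $\calR\coloneqq\CC[v_1^{\pm1},v_2,v_3,\dots]$, graded by $\deg v_k=k$. The Dubrovin-Zhang hierarchy is defined through the quasi-Miura transformation
\begin{align} \label{eq:quasi-Miura}
w=v+\sum_{g\geq 1}\epsilon^{2g}V_g,\qquad V_g\in\calR,\quad \deg V_g=2g,
\end{align}
whose coefficients are polynomial in the parameters $p_k$, see~\cite[Thm.~1.3]{DLYZ} and~\cite{DY}. The absence of $v$ from $V_g$ and the homogeneity of $V_g$ express the string and dilaton equations. The Poisson bracket is the image of $\partial_x$ under this transformation:
\begin{align} \label{eq:P}
\rmP\coloneqq L\,\partial_x L^*,\qquad L\coloneqq\sum_{k\geq 0}\frac{\partial w}{\partial v_k}\partial_x^k,
\end{align}
where $*$ denotes the formal adjoint. The coefficient of $\epsilon^{2g}\partial_x^m$ in $\rmP$ is an element of $\calR$ of degree $2g+1-m$. Since~\eqref{eq:quasi-Miura} is invertible, $\rmP$ is constant in the $w_k$ if and only if it is constant in the $v_k$.

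\begin{conjecture}[{\cite[Example~4.6]{DLYZ}}] \label{conj}
The operator $\rmP$ has constant coefficients precisely for the Calabi-Yau theories, and for these it equals $\partial_x\Theta(\epsilon\partial_x)$.
\end{conjecture}

The necessity of the Calabi-Yau condition is Thm.~\ref{thm:main}. The rest of the conjecture is Prop.~\ref{prop:converse}.

\section{Formula for the bracket on linear jets} \label{sec:linear-jets}

\subsection{The one-point series}

Define
\begin{align} \label{eq:W}
W(z)\coloneqq\sum_{g\geq 0}\epsilon^{2g}\int_{\oM_{g,3}}\frac{\Cl_{g,3}}{1-z\psi_1}
=1+z^2\sum_{g\geq 1}\epsilon^{2g}\int_{\oM_{g,1}}\frac{\Cl_{g,1}}{1-z\psi_1},
\end{align}
where the second equality is the string equation. With $\deg z=1$, the coefficient of $\epsilon^{2g}$ is a homogeneous polynomial of degree $3g$ in $z,p_1,p_3,\dots$.

For an operator $A=\sum_kA_k\partial_x^k$ in $\calR[\partial_x][[\epsilon]]$, let $\sigma(A)\in\CC[z][[\epsilon]]$ be the value of $\sum_kA_kz^k$ at $v_1=1$, $v_2=v_3=\cdots=0$.

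\begin{proposition} \label{prop:symbol}
For every theory~\eqref{eq:CohFT} we have $\sigma(\rmP)=zW(z)W(-z)$.
\end{proposition}

\begin{proof}
The $x$-derivative of any element of $\calR$ vanishes at $v_2=v_3=\cdots=0$. Therefore $\sigma(AB)=\sigma(A)\sigma(B)$ and $\sigma(A^*)(z)=\sigma(A)(-z)$, and it suffices to show that $\sigma(L)=W(z)$. By the chain rule,
\begin{align}
\sum_{k\geq 0}z^k\frac{\partial w}{\partial t_k}=L\Big(\sum_{k\geq 0}z^k\frac{\partial v}{\partial t_k}\Big)=L(v_1e^{zv}).
\end{align}
At $t_1=t_2=\cdots=0$ we have $v=x$, so the right hand side is $\sigma(L)e^{zx}$. If also $x=0$, the left hand side is $W(z)$.
\end{proof}

\begin{corollary} \label{cor:criterion}
If $\rmP$ is constant, then $W(z)W(-z)$ is a power series in $\epsilon z$.
\end{corollary}

\begin{proof}
By homogeneity, a constant $\rmP$ contains only the monomials $\epsilon^{2g}\partial_x^{2g+1}$.
\end{proof}

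\subsection{The Calabi-Yau family}

\begin{lemma} \label{lem:reflection}
For a Calabi-Yau theory we have $W(z)W(-z)=\Theta(\epsilon z)$.
\end{lemma}

\begin{proof}
On both sides the coefficient of $\epsilon^{2g}$ is a homogeneous polynomial of degree $3g$ in $z,e_1,e_3$, so we may assume~\eqref{eq:normalization}. For a partition with a single part $d\geq 1$, the Mari\~no-Vafa formula (\cite[Thm.~1]{OP}, \cite{LLZ}) is a sum over the hooks $(d-l,1^l)$:
\begin{align} \label{eq:MV-one-part}
au\binom{(a+1)d}{d}\frac{W(d)}{\epsilon^2d}=\sum_{l=0}^{d-1}(-1)^l\,\frac{e^{(2a+1)d(d-1-2l)u/4}}{[d]\,[l]!\,[d-1-l]!}.
\end{align}
By the $q$-binomial theorem, the sum equals $\prod_{j=1}^{d-1}[ad+j]\big/[d]!$. Thus
\begin{align} \label{eq:log-W}
\log W(d)=\sum_{j=1}^{d-1}f(ad+j)-\sum_{j=1}^df(j),\qquad f(z)\coloneqq\log\calS(uz).
\end{align}
Define $\phi\in\CC[z][[u]]$ by $\phi(z+1)-\phi(z)=f(z)$ and $\phi(0)=0$. Since $f$ is even and $f(0)=0$, we have $\phi(-z)=-\phi(z+1)$. So~\eqref{eq:log-W} telescopes to
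\begin{align}
\log W(z)=\phi\big((a+1)z\big)+\phi(-az)+\phi(-z)=\sum_{i=1}^3\phi(z/r_i)
\end{align}
at $z=d$. The coefficients of both sides are polynomials in $z$, so this holds identically. Finally, $\phi(z)+\phi(-z)=-f(z)$ gives $\log\big(W(z)W(-z)\big)=-\sum_if(z/r_i)=\log\Theta(\epsilon z)$.
\end{proof}

\section{Obstructions from one-point integrals} \label{sec:obstructions}

\begin{theorem}[{\cite[Thm.~5.1]{BCMS}}] \label{thm:main}
Suppose that the bracket $\rmP$ of the theory~\eqref{eq:CohFT} is constant. Then $e_{2h-1}=0$ for all $h\geq 3$, that is, $\Cl_{g,n}=\Lambda(r_1)\Lambda(r_2)\Lambda(r_3)$ for some $r_1,r_2,r_3\in\CC$ with $r_1r_2+r_1r_3+r_2r_3=0$.
\end{theorem}

We use one obstruction for each $h\geq 3$, namely
\begin{align}
C_h\coloneqq\Coeff{\epsilon^{4h-6}z^{4h-8}}W(z)W(-z).
\end{align}
It is a homogeneous polynomial of degree $3(2h-3)-(4h-8)=2h-1$ in the $p_k$. Hence, for some number $c_h$,
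\begin{align} \label{eq:triangular}
C_h=c_h\,p_{2h-1}+(\text{a polynomial in }p_1,p_3,\dots,p_{2h-3}).
\end{align}

\subsection{Linear part of the obstructions}

\begin{lemma} \label{lem:nonvanishing}
For every $h\geq 3$ we have $c_h\neq 0$.
\end{lemma}

The proof uses two classical results. The first is Mumford's formula~\cite{Mumford,FP}. Let $\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_g$ denote $\int_{\oM_{g,n}}\prod_i\psi_i^{k_i}$, taken to be zero in the unstable cases, and let $\mathrm{B}_{2h}\neq0$ be the Bernoulli number. Then
\begin{align} \label{eq:Mumford}
\frac{(2h)!}{\mathrm{B}_{2h}}\int_{\oM_{g,1}}\ch_{2h-1}\psi_1^k
&=\langle\tau_{2h}\tau_k\rangle_g-\langle\tau_{k+2h-1}\rangle_g
\\ \notag &\quad
+\sum_{i+j=2h-2}(-1)^i\Big(\sum_{g_1+g_2=g}\langle\tau_i\rangle_{g_1}\langle\tau_j\tau_k\rangle_{g_2}+\frac12\langle\tau_i\tau_j\tau_k\rangle_{g-1}\Big).
\end{align}
The second concerns the normalized $n$-point functions
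\begin{align}
G(z_1,\dots,z_n)\coloneqq e^{-(z_1^3+\cdots+z_n^3)/24}\sum_{g\geq 0}\int_{\oM_{g,n}}\prod_{i=1}^n\frac1{1-z_i\psi_i},
\end{align}
in which the two unstable integrals are $z_1^{-2}$ and $(z_1+z_2)^{-1}$. The formulas of Witten, Dijkgraaf, and Zagier for $n=1,2,3$ (see~\cite[Sec.~1]{LX}) give $G(z)=z^{-2}$ and
\begin{align} \label{eq:n-point}
G(y,z)=\sum_{k\geq 0}\frac{(yz)^k(y+z)^{k-1}}{4^k(2k+1)!!},\qquad
G(y,-y,z)=\sum_{k\geq 0}\frac{(yz)^k(z+y)^{k+1}+(-yz)^k(z-y)^{k+1}}{4^k(2k+1)!!\,(2k+2)\,z}.
\end{align}

\begin{proof}[Proof of Lemma~\ref{lem:nonvanishing}]
We differentiate $W(z)W(-z)$ in $p_{2h-1}$ at $p_1=p_3=\cdots=0$, where $W(z)=e^{\epsilon^2z^3/24}$. In the derivative the power of $z$ determines that of $\epsilon$, so we can put $\epsilon=1$. This gives
\begin{align}
c_h=2\,(2h-2)!\,\Coeff{z^{4h-10}}I(z),\qquad I(z)\coloneqq e^{-z^3/24}\sum_{g\geq 1}\int_{\oM_{g,1}}\frac{\ch_{2h-1}}{1-z\psi_1}.
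\end{align}
With the expansion $(y+z)^{-1}=\sum_{k\geq0}(-z)^ky^{-k-1}$, Eq.~\eqref{eq:Mumford} becomes
\begin{align} \label{eq:packed}
\frac{(2h)!}{\mathrm{B}_{2h}}I(z)=\Coeff{y^{2h-2}}\Big(G(-y)G(y,z)+\frac12G(y,-y,z)\Big).
\end{align}
Indeed, the factors $e^{\pm y^3/24}$ cancel, and the stable terms give the second line of~\eqref{eq:Mumford}. The unstable term $y^{-2}$ produces $\langle\tau_{2h}\tau_k\rangle_g$, the unstable term $(y+z)^{-1}$ produces $-\langle\tau_{k+2h-1}\rangle_g$, and their product contains only negative powers of $y$.

We extract an even power of $y$, so by~\eqref{eq:n-point} the right hand side of~\eqref{eq:packed} equals
\begin{align} \label{eq:positive}
\Coeff{y^{2h-2}}\sum_{k\geq 1}\frac1{4^k(2k+1)!!}\Big(y^{k-2}z^k(y+z)^{k-1}+\frac{y^kz^{k-1}(y+z)^{k+1}}{2k+2}\Big).
\end{align}
The terms with $k=0$ are omitted because they have degree at most one in $y$. All coefficients in this sum are non-negative. The monomial $y^{2h-2}z^{4h-10}$ does occur, namely in the second summand for $k=2h-4\geq 2$, with the binomial factor $\binom{k+1}{2}$. Hence $c_h/\mathrm{B}_{2h}>0$.
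\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $p=(p_1,p_3,\dots)$ be the parameters of a theory with constant $\rmP$, and let $\tilde p$ be the parameters of the Calabi-Yau theory with $\tilde p_1=p_1$ and $\tilde p_3=p_3$. For all $h\geq 3$ we have $C_h(p)=0$ by Cor.~\ref{cor:criterion} and $C_h(\tilde p)=0$ by Lemma~\ref{lem:reflection}. If $p\neq\tilde p$, take the least $h\geq 3$ with $p_{2h-1}\neq\tilde p_{2h-1}$. Then~\eqref{eq:triangular} gives
\begin{align}
0=C_h(p)-C_h(\tilde p)=c_h\,(p_{2h-1}-\tilde p_{2h-1}),
\end{align}
which contradicts Lemma~\ref{lem:nonvanishing}. So $p=\tilde p$. \qed

\begin{remark}
On the locus $v_2=v_3=\cdots=0$ we have $w_k=v_k$ for $k\geq 1$, so $C_h$ is the coefficient of $\epsilon^{4h-6}w_1^2\partial_x^{4h-7}$ in $\rmP$. Thus the absence of these monomials already forces the Calabi-Yau condition. The first obstruction is $C_3=e_5/60480$.
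\end{remark}

\section{Constancy in the Calabi-Yau case} \label{sec:converse}

The converse of Thm.~\ref{thm:main} is deduced in~\cite[Prop.~3.2]{BCMS} from~\cite{LYZZ}. Here we obtain it from the Mari\~no-Vafa formula.

\begin{proposition} \label{prop:converse}
For a Calabi-Yau theory, $\rmP$ equals $\rmP_0\coloneqq\partial_x\Theta(\epsilon\partial_x)$.
\end{proposition}

By the dimension constraint, multiplying all $r_i$ by $c$ acts on both operators as the substitution $\epsilon^2\mapsto c\epsilon^2$, $v_k\mapsto cv_k$. Both have coefficients polynomial in $e_1,e_3$, so we assume~\eqref{eq:normalization} from now on. We find one flow that is Hamiltonian for $\rmP_0$, and then show that this flow determines the bracket. The first step follows the approach of Zhou~\cite{Zhou} and Takasaki~\cite{Takasaki} through the Toda hierarchy, and recovers one of the flows of~\cite{LYZZ}. The second is an instance of a principle of Liu, Wu, and Zhang~\cite{LWZ}. We include proofs of both.

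\subsection{A bilinear equation}

Let $s_\nu(\xi)$ be the Schur function written in the power sums $\xi_1,\xi_2,\dots$, and let $\mathrm{ct}(\nu)=\sum_{(i,j)\in\nu}(j-i)$. Put
\begin{align}
Z\coloneqq\sum_\nu e^{au\,\mathrm{ct}(\nu)}s_\nu(\xi)s_\nu(\eta),\qquad \eta_d\coloneqq\frac1{[d]},\qquad T_d\coloneqq au\binom{(a+1)d}{d}\xi_d.
\end{align}
In this notation the full Mari\~no-Vafa formula~\cite{LLZ,OP} reads
\begin{align} \label{eq:MV}
\Phi\coloneqq\epsilon^2\log Z=\sum_{g\geq 0,\,n\geq 1}\frac{\epsilon^{2g}}{n!}\sum_{d_1,\dots,d_n\geq 1}\int_{\oM_{g,n}}\Cl_{g,n}\prod_{i=1}^n\frac{T_{d_i}}{1-d_i\psi_i},
\end{align}
where $\int_{\oM_{0,n}}\prod_i(1-d_i\psi_i)^{-1}$ stands for $(d_1+\cdots+d_n)^{n-3}$ also when $n=1,2$. Let $E\coloneqq\sum_dd\,\xi_d\,\partial/\partial\xi_d$ and $Z_b\coloneqq e^{buE}Z$, and denote $\partial/\partial\xi_1$ by a prime. The following is a Fay-type identity for the Toda hierarchy.

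\begin{lemma} \label{lem:bilinear}
We have $Z_{-1/2}Z_{1/2}'-Z_{1/2}Z_{-1/2}'=Z_{a+1/2}Z_{-a-1/2}$.
\end{lemma}

\begin{proof}
Fix $N\geq 2$. Let $\rho_k=e^{au(k-N)(k-N+1)/2}$ and $\eta^\pm_d=e^{\pm du/2}\eta_d$, and let $s_k$ be the one-row Schur function, which is zero for $k<0$. Put
\begin{align}
A^\pm_{ij}\coloneqq\sum_{k\geq 0}\rho_k\,s_{k-i}(\xi)\,s_{k-j}(\eta^\pm),\qquad D^\pm_n\coloneqq\det\big(A^\pm_{ij}\big)_{0\leq i,j<n}.
\end{align}
Note that $\rho_{N-1}=\rho_N=1$. So the Cauchy-Binet and Jacobi-Trudi formulas give $D^\pm_{N+n}=\rho_0\cdots\rho_{N-2}\,Z_{na\pm1/2}$ for $n=-1,0,1$, up to terms with $|\nu|\geq N$.

Since $(A^\pm_{ij})'=A^\pm_{i+1,j}$, the derivative $(D^\pm_N)'$ is obtained from $D^\pm_N$ by replacing row $N-1$ with row $N$. Since $\eta^+_d-\eta^-_d=1$, we have $s_k(\eta^-)=s_k(\eta^+)-s_{k-1}(\eta^+)$, so the columns satisfy $A^-_j=A^+_j-A^+_{j+1}$. Consider the matrix with rows $0,\dots,N$ and columns $A^-_0,\dots,A^-_{N-1},A^+_{N-1}$. After column operations, the Desnanot-Jacobi identity for its last two rows and columns reads
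\begin{align}
D^+_{N+1}D^-_{N-1}=D^-_N(D^+_N)'-D^+_N(D^-_N)'.
\end{align}
Divide by $(\rho_0\cdots\rho_{N-2})^2$ and let $N\to\infty$.
\end{proof}

Let $\partial_T\coloneqq\sum_{k\geq 0}\partial/\partial t_k$ and $M\coloneqq\calS(au\partial_x)\,\calS((a+1)u\partial_x)$. Then $\partial_Tv=\partial_x(e^v)$ and $\rmP_0M=\partial_x/\calS(u\partial_x)$.

\begin{corollary} \label{cor:flow}
We have $\partial_Tw=\rmP_0M\big(e^{Mw}\big)$.
\end{corollary}

\begin{proof}
Divide the identity of Lemma~\ref{lem:bilinear} by $Z_{1/2}Z_{-1/2}$. Since $T_1=a(a+1)u\,\xi_1$ and $\epsilon^2=a(a+1)u^2$, we get
\begin{align} \label{eq:Volterra}
\frac{\partial}{\partial T_1}\,\calS(uE)E\,\Phi=\exp\Big(\calS(auE)\,\calS((a+1)uE)\,E^2\Phi\Big).
\end{align}
Substitute $t_k=\sum_dd^kT_d$, so that $\partial/\partial T_1$ acts as $\partial_T$. The operator $E$ multiplies a term of~\eqref{eq:MV} by $d_1+\cdots+d_n$, so the string equation gives
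\begin{align}
E\Phi=\partial_xF+\sum_{d\geq1}\frac{T_d}{d}+\mathrm{const},\qquad E^m\Phi=\partial_x^mF-\delta_{m,3}\quad(m\geq 2).
\end{align}
As $\calS$ is even, Eq.~\eqref{eq:Volterra} becomes $1+\calS(u\partial_x)\partial_T\partial_xF=e^{Mw}$. In each order in $\epsilon$ and each degree in the $t_k$ both sides are polynomials, and the linear forms $\sum_dd^kT_d$ are linearly independent. So the identity holds with the $t_k$ as independent variables, and we apply $\partial_x/\calS(u\partial_x)$ to it.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:converse}}

The series $v,v_1-1,v_2,\dots$ are formal coordinates on the space of times. Hence Cor.~\ref{cor:flow} is an identity in $\calR[e^v][[\epsilon]]$, where $\partial_Tv_k=\partial_x^{k+1}(e^v)$. Its linearization with respect to $v$ is
\begin{align}
\partial_T(L)+LK_0=KL,\qquad K_0\coloneqq\partial_x\circ e^v,\qquad K\coloneqq\rmP_0M\circ e^{Mw}\circ M=K_0+O(\epsilon^2).
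\end{align}
Since $M^*=M$ and $\rmP_0^*=-\rmP_0$, we have $K\rmP_0+\rmP_0K^*=0$, and likewise $K_0\partial_x+\partial_xK_0^*=0$. It follows that both $\rmP_0$ and $\rmP=L\,\partial_xL^*$ solve the linear equation
\begin{align} \label{eq:invariance}
\partial_T(\Delta)=K\Delta+\Delta K^*.
\end{align}

Suppose that $\Delta=\rmP-\rmP_0$ is not zero. Let $\epsilon^{2g}Q\,\partial_x^m$ be its nonzero term with the least $g$ and, for this $g$, the greatest $m$. Then $g\geq 1$, and $Q\in\calR$ has degree $2g+1-m$. The coefficient of $\epsilon^{2g}\partial_x^m$ in~\eqref{eq:invariance} gives
\begin{align}
\nabla Q=(1-m)Q,\qquad \nabla\coloneqq v_1^{-1}\big(e^{-v}\partial_T-\partial_x\big).
\end{align}
The derivation $\nabla$ satisfies $\nabla v_1=v_1$ and $\nabla v_k-(k+1)v_k\in\CC[v_1^{\pm1},v_2,\dots,v_{k-1}]$ for $k\geq 2$. So it is triangular for the lexicographic order on monomials in which higher derivatives are compared first. If $\prod_kv_k^{n_k}$ is the leading monomial of $Q$, we obtain
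\begin{align}
1-m=n_1+\sum_{k\geq 2}(k+1)n_k\geq\sum_{k\geq 1}kn_k=2g+1-m,
\end{align}
which is impossible for $g\geq 1$. Hence $\rmP=\rmP_0$. \qed

\end{document}
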